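\documentclass[11pt,fleqn]{article}
\usepackage[a4paper,text={6.125in,10.0in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sign}{\mathop{\rm sign}}

\title{\textbf{An index formula and a non-linear stability criterion for the wave equation with spatial inhomogeneity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study stationary fronts of a non-linear wave equation whose potential jumps at finitely many points in space. Knight and Derks used the lengths of the middle intervals, as functions of the Hamiltonians on these intervals, to locate changes of stability and to give a sufficient condition for instability. We show that the length functions give the exact number of unstable eigenvalues. It equals the number of critical points of the front, plus the number of negative interface terms, minus the number of non-negative eigenvalues of the Jacobian of the length functions. This holds for any number of intervals and has an extension to bifurcation points. The length functions also decide non-linear stability when the largest eigenvalue is zero, whatever the order of the degeneracy. The result is a necessary and sufficient criterion for the Lyapunov stability of an isolated front away from bifurcation points, with or without damping.
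\end{abstract}

\section{Introduction}\label{sec.intro}
Waves in a medium with defects are often modelled by
\begin{equation}\label{wave}
u_{tt}=u_{xx}+\frac{\partial V}{\partial u}(u,x)-\alpha u_t,\qquad x\in\R,\quad t>0,
\end{equation}
where $\alpha\geq0$ and the potential is piecewise constant in $x$. The standard example is a long Josephson junction, with $V=D(x)(\cos u-1)+\gamma u$, a step function $D$ and a bias current $\gamma$. A defect in such a junction can pin several different fluxons~\cite{DDKS}, and one wants to know which of them are stable.

We take $N\geq1$ and interfaces $x_0<\dots<x_N$. They divide the line into $I_0=(-\infty,x_0)$, the middle intervals $I_i=(x_{i-1},x_i)$, $i=1,\dots,N$, and $I_{N+1}=(x_N,\infty)$. On $I_i$ we have $V(u,x)=V_i(u)$ with $V_i\in C^3(\R)$. A \emph{front} is a $C^1$ stationary solution $U$ whose limits at $-\infty$ and $+\infty$ are non-degenerate local maxima of $V_0$ and $V_{N+1}$ respectively. Solitary waves are included. We write $p=U'$ and assume throughout that $U$ is not constant on any $I_i$. Equivalently, the zeroes of $p$ are simple (from each side, at an interface), as is assumed in~\cite{KD}.

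A front is \emph{stable} if $(u-U,u_t)$ stays arbitrarily small in $H^1\times L^2$ for all $t\geq0$ whenever it is small enough at $t=0$. Otherwise it is \emph{unstable}. The linearisation operator
\[
\cL=\partial_x^2+V_{uu}(U(x),x)
\]
has simple eigenvalues, and its essential spectrum is negative and bounded away from zero. Let $m$ be the number of its positive eigenvalues. If $m\geq1$ the front is unstable, and if $\cL$ is negative definite it is stable (see section~\ref{sec.marginal}). In the remaining case the largest eigenvalue is zero and we call the front \emph{marginal}.

\medskip
Our work builds on Knight, Derks, Doelman and Susanto~\cite{KDDS} and Knight and Derks~\cite{KD}, so we recall their framework. The Hamiltonian $g_i=\frac12p^2+V_i(U)$ is constant on $I_i$, and $g_0$, $g_{N+1}$ are fixed by the limits of $U$. At the interfaces we define
\[
\Delta_j=V_{j+1}'(U(x_j))-V_j'(U(x_j)),\qquad \B_j=p(x_j)\,\Delta_j,\qquad j=0,\dots,N.
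\]
The front is at a \emph{bifurcation point} if some $\B_j$ vanishes, and is \emph{regular} otherwise.

Let $U$ be regular, with middle Hamiltonians $\wh g$. For $g=(g_1,\dots,g_N)$ near $\wh g$, the matching conditions
\begin{equation}\label{match}
V_{j+1}(u_j)-V_j(u_j)=g_{j+1}-g_j,\qquad \tfrac12p_j^2=g_j-V_j(u_j)
\end{equation}
have unique solutions $(u_j,p_j)$ near $(U(x_j),p(x_j))$. Since $p(x_i)\neq0$, the solution of $u''+V_i'(u)=0$ that starts at $(u_{i-1},p_{i-1})$ reaches $(u_i,p_i)$ after a unique distance $L_i(g)$ near $x_i-x_{i-1}$. These are the \emph{length functions}. They are $C^2$, and up to translation they describe all fronts near $U$ for all nearby positions of the interfaces. We use full lengths, whereas \cite{KD} uses the half-length when $N=1$. Finally we put
\[
J=\frac{\partial(L_1,\dots,L_N)}{\partial(g_1,\dots,g_N)},\qquad
Z=\#\{x\in\R:\ p(x)=0\},\qquad b=\#\{j:\ \B_j<0\}.
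\]
In this notation the known results are as follows.

\begin{theorem}[{\cite[Theorems 4.5, 6.1]{KDDS}, \cite[Theorems 3.2, 4.1]{KD}}]\label{th.old}
For a regular front, zero is an eigenvalue of $\cL$ if and only if $\det J=0$. If $N=1$, then moreover:
\begin{enumerate}
\item linear stability changes at $\wh g$ if and only if $L'$ has a zero of odd order at $\wh g$ and the associated eigenfunction has no zeroes;
\item if $(-1)^Z\B_0\B_1L'>0$, then $m\geq1$.
\end{enumerate}
\end{theorem}

A version of i) for $N$ intervals is given in \cite[Corollary 5.3]{KD}. Three questions remain. First, ii) detects only the parity of $m$, so a front can be certified as stable only by following its branch to a point where more is known. Second, the criterion i) excludes bifurcation points. Third, neither part says whether the front at a critical point of $L$ is itself stable.

We answer the first question with the formula
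\begin{equation}\label{index}
m=Z+b-n_+(J)-n_0(J).
\end{equation}
Here and below $n_+$, $n_0$ and $n_-$ are the positive index, the nullity and the negative index of a symmetric matrix or form. The same proof covers bifurcation points. For the third question we show that the sign of $L(g)-L(\wh g)$ controls the non-linear dynamics. For $N=1$ the outcome is that, for every $\alpha\geq0$, an isolated regular front is stable exactly when
\[
Z+b=0,\qquad\mbox{or}\qquad Z+b=1\ \mbox{ and }\ (g-\wh g)\,(L(g)-L(\wh g))>0\ \mbox{ for $g\neq\wh g$ near $\wh g$}.
\]

There is related work on both parts. Marangell, Jones and Susanto~\cite{MJS} count positive eigenvalues for particular composite phase portraits. Kairzhan, Marangell, Pelinovsky and Xiao~\cite{KMPX} obtain Morse indices on flower graphs from a period function. General index theorems on graphs~\cite{ABB,LS} are phrased in terms of Maslov-type indices, and for homogeneous equations the number of critical points is known to bound the Morse index from below~\cite{YX}. To our knowledge, \eqref{index} is new.

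Instability in the presence of a single degenerate direction was studied in finite dimensions by Koiter~\cite{Koiter}. For bound states of Hamiltonian equations with symmetry it was studied by Comech and Pelinovsky~\cite{CP} and Maeda~\cite{Maeda}. Translated to our setting, the hypothesis of \cite{CP} would be a sign condition on $L'$, while \cite{Maeda} needs a comparability assumption that excludes flat degeneracies. We use a momentum functional in the spirit of these papers, but we need only the sign of $L-L(\wh g)$.

Section~\ref{sec.ex} illustrates the first and third questions. The index formula is proved in section~\ref{sec.index}. Section~\ref{sec.marginal} treats marginal fronts and gives the criterion for one middle interval, and section~\ref{sec.multiple} gives it for several.

\section{Motivating Example}\label{sec.ex}
Take $N=1$, $V_0=V_2=\cos u-1$ and $V_1=0$, a junction with no critical current in the defect. Consider increasing fronts from $0$ to $6\pi$. Write $g=1-\cos a$ with $a\in(0,\pi)$, so that $p=2\sin(a/2)$ in the middle interval. Two of the branches are
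\[
\begin{array}{llll}
\mbox{(A)}&u_0=a,\ \ u_1=6\pi-a,& L=\dfrac{3\pi-a}{\sin(a/2)},&\B_0=\B_1=p\sin a,\\[3mm]
\mbox{(B)}&u_0=2\pi-a,\ \ u_1=4\pi+a,& L=\dfrac{\pi+a}{\sin(a/2)},&\B_0=\B_1=-p\sin a .
\end{array}
\]
For small $a$ both have $Z=0$, $\B_0\B_1>0$ and $L'<0$, so the sign test in Theorem~\ref{th.old} cannot tell them apart. Formula \eqref{index} gives $m=0$ on (A). On (B) it gives $m=2$ before the turning point $2\tan(a/2)=\pi+a$ and $m=1$ after it.

Marginal fronts of every degree of degeneracy appear if we change $V_2$. Let $\ell$ be any $C^3$ function near $g=1$ with $\ell(1)>0$ and $\ell'(1)=0$. Set
\[
u_0(g)=\arccos(1-g),\qquad u_1(g)=u_0(g)+\sqrt{2g}\,\ell(g).
\]
Then $u_1'(1)>0$, so we can define $V_2$ near $u_1(1)$ by $V_2(u_1(g))=-g$. Extend $V_2$ so that it stays negative to the right of $u_1(1)$ until it reaches a non-degenerate maximum with value $0$. This gives a branch of increasing fronts with $L=\ell$, $\B_0>0$ and $\B_1=-p/u_1'<0$. By \eqref{index}, the front at $g=1$ is marginal for every such $\ell$.

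Its stability nevertheless depends on $\ell$. With $e=g-1$, the results of section~\ref{sec.marginal} show that it is stable for $\ell=1+e^3$, and unstable for $\ell=1+e^2$ and $\ell=1-e^3$. The three functions
\[
1+e\exp(-1/e^2),\qquad 1-e\exp(-1/e^2),\qquad 1
\]
have the same Taylor series. The first gives a stable front and the second an unstable one. The third gives a front that is stable if $\alpha>0$ and unstable if $\alpha=0$.

\section{The Number of Unstable Eigenvalues}\label{sec.index}
We will compare the quadratic form of $-\cL$ with a form on a finite-dimensional space. The tool is the classical count of eigenvalue crossings in a monotone family, in the following version.

\begin{lemma}\label{lem.cross}
Let $a$ be a bounded quadratic form on a real Hilbert space $X$ that is a compact perturbation of a coercive form, and let $T:X\to\R^n$ be bounded and linear. For $\beta\in\R^n$ put $a_\beta(\phi)=a(\phi)+\sum_k\beta_k(T\phi)_k^2$. Assume that $T$ is injective on $\ker a_\beta$ for every $\beta$. If $\beta_k<\beta_k'$ for all $k$, then
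\[
n_-(a_\beta)-n_-(a_{\beta'})=\sum_{0<t\leq1}n_0\big(a_{\beta+t(\beta'-\beta)}\big).
\]
\end{lemma}
\begin{proof}
Write $a^t=a_{\beta+t(\beta'-\beta)}$. The min-max values of $a^t$ are continuous and non-decreasing in $t$. Only finitely many are non-positive, and these are eigenvalues. Let $t_1<t_2$, and let $\phi$ lie in the span of the eigenvectors of $a^{t_2}$ with non-positive eigenvalues. Then $a^{t_1}(\phi)\leq a^{t_2}(\phi)\leq0$. Equality throughout forces $T\phi=0$ and $\phi\in\ker a^{t_2}$, hence $\phi=0$. So a min-max value that is non-positive at $t_2$ is negative at $t_1$. Each min-max value therefore vanishes at most once. It vanishes in $(0,1]$ exactly when it is negative at $t=0$ and non-negative at $t=1$.
\end{proof}

Now let $U$ be any front, regular or not. On each $I_i$ the function $p$ solves
\begin{equation}\label{lin}
\phi''+V_{uu}(U(x),x)\,\phi=0,
\end{equation}
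and $p'$ jumps by $-\Delta_j$ at $x_j$. It decays exponentially and has no zeroes for large $|x|$, so $Z$ is finite. We call $x_j$ \emph{active} if $\B_j\neq0$.

The other interfaces can be removed by rescaling $p$. Put $q=c_ip$ on $I_i$, where $c_0=1$ and
\[
c_{j+1}=c_j\ \mbox{ if }p(x_j)\neq0,\qquad c_{j+1}=c_j\,\frac{V_j'(U(x_j))}{V_{j+1}'(U(x_j))}\ \mbox{ if }p(x_j)=0 .
\]
In the second case numerator and denominator are non-zero, because $U$ is not constant on $I_j$ or $I_{j+1}$. The function $q$ lies in $H^1$, has the same $Z$ zeroes as $p$, and is a $C^1$ solution of \eqref{lin} away from the active interfaces.

Denote the active interfaces by $\xi_0<\dots<\xi_M$. With $[\,\cdot\,]$ for a jump, we have $q(\xi_k)\neq0$ and
\[
\wh\beta_k:=-q(\xi_k)\,[q']_{\xi_k}=c_j^2\B_j\qquad\mbox{if }\xi_k=x_j .
\]
For a solution $\phi$ of \eqref{lin} on $(\xi_{k-1},\xi_k)$, the Wronskian $q\phi'-q'\phi$ is constant and vanishes only for multiples of $q$. Hence there is a number $R_k$, independent of $\phi$, such that
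\begin{equation}\label{defR}
\frac{\phi(\xi_k)}{q(\xi_k)}-\frac{\phi(\xi_{k-1})}{q(\xi_{k-1})}=R_k\,(q\phi'-q'\phi),\qquad k=1,\dots,M.
\end{equation}
If $q$ has no zeroes in this interval, then $R_k$ is the integral of $q^{-2}$ over it.

Let $R={\rm diag}(R_1,\dots,R_M)$, and define $D:\R^{M+1}\to\R^M$ by $(Dw)_k=w_k-w_{k-1}$. Then $(D^T\eta)_k=\eta_k-\eta_{k+1}$ for $k=0,\dots,M$, with the convention $\eta_0=\eta_{M+1}=0$. We define the symmetric tri-diagonal $M\times M$ matrix
\begin{equation}\label{defJ}
\wt J=-R-D\,{\rm diag}(\wh\beta)^{-1}D^T ,
\end{equation}
which is empty if $M=0$.

\begin{lemma}\label{lem.index}
If no interface is active, then $m=Z$ and zero is an eigenvalue of $\cL$. Otherwise
\[
m=Z+b-n_+(\wt J)-n_0(\wt J)\qquad\mbox{and}\qquad\dim\ker\cL=n_0(\wt J).
\]
\end{lemma}
\begin{proof}
For $\phi\in H^1$ put $w_k=\phi(\xi_k)/q(\xi_k)$, and for $\beta\in\R^{M+1}$ define
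\[
a_\beta(\phi)=\int_\R\big(\phi'^2-V_{uu}(U,x)\phi^2\big)\,dx+\sum_{k=0}^M(\beta_k-\wh\beta_k)\,w_k^2 .
\]
These forms are compact perturbations of a coercive form, since $-V_{uu}(U,x)$ has positive limits at $\pm\infty$. The form $a_{\wh\beta}$ is that of $-\cL$. A function $\phi\in H^1$ lies in $\ker a_\beta$ if and only if it solves \eqref{lin} away from the $\xi_k$ and
\begin{equation}\label{jump}
q(\xi_k)\,[\phi']_{\xi_k}=(\beta_k-\wh\beta_k)\,w_k,\qquad k=0,\dots,M.
\end{equation}
Such a function is a multiple of $q$ near $-\infty$ and is determined by this multiple. So the kernel has dimension at most one, and $\ker a_0$ is spanned by $q$.

First we show that $n_-(a_0)=Z$, using Courant's nodal argument. Let $\phi$ have compact support in one of the $Z+1$ nodal intervals of $q$. Testing the equation for $q$ with $\phi^2/q$ gives
\[
a_0(\phi)=\int q^2\big((\phi/q)'\big)^2dx\geq0 .
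\]
By density, $a_0\geq0$ on all functions that vanish at the zeroes of $q$, so $n_-(a_0)\leq Z$. On the other hand, $a_0$ vanishes identically on the span of the restrictions of $q$ to its nodal intervals. Hence $n_-(a_0)+n_0(a_0)\geq Z+1$, and so $n_-(a_0)=Z$. If no interface is active, then $a_0$ is the form of $-\cL$ and the proof is finished.

Next we compare $a_\beta$ with the form
\[
S_\beta(w,\eta)=\sum_{k=0}^M\beta_kw_k^2+2\,\eta\cdot Dw-\eta\cdot R\eta,\qquad (w,\eta)\in\R^{M+1}\times\R^M .
\]
Let $\phi\in\ker a_\beta$, and let $\eta_k$ be the Wronskian $q\phi'-q'\phi$ on $(\xi_{k-1},\xi_k)$. On the two unbounded intervals the Wronskian is zero. By \eqref{jump} and the definition of $\wh\beta_k$, its jump at $\xi_k$ is $\eta_{k+1}-\eta_k=\beta_kw_k$. Together with \eqref{defR} this gives
\begin{equation}\label{kerS}
{\rm diag}(\beta)\,w+D^T\eta=0,\qquad Dw-R\eta=0,
\end{equation}
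which says that $(w,\eta)\in\ker S_\beta$.

Conversely, let $(w,\eta)$ solve \eqref{kerS}. Put $\phi=w_0q$ for $x<\xi_0$ and $\phi=w_Mq$ for $x>\xi_M$. On $(\xi_{k-1},\xi_k)$ let $\phi$ be the solution of \eqref{lin} with initial value $w_{k-1}q(\xi_{k-1})$ and Wronskian $\eta_k$. The second equation in \eqref{kerS} makes $\phi$ continuous, and the first gives \eqref{jump}. Thus $\ker a_\beta$ and $\ker S_\beta$ are isomorphic for every $\beta$.

If $w=0$ in \eqref{kerS}, then $\eta=0$ because $D^T$ is injective. So Lemma~\ref{lem.cross} applies to both families, with $T$ the map to $w$, and the two right-hand sides agree. Any two vectors in $\R^{M+1}$ have a common strict upper bound. It follows that
\begin{equation}\label{const}
n_-(a_\beta)-n_-(S_\beta)\quad\mbox{does not depend on }\beta .
\end{equation}

It remains to evaluate \eqref{const} at $\beta=0$ and $\beta=\wh\beta$. We have $S_0=2\eta\cdot\zeta$ with $\zeta=Dw-\frac12R\eta$. Since $D$ is onto, $(w,\eta)\mapsto(\zeta,\eta)$ maps onto $\R^{2M}$, so $n_-(S_0)=M$. At $\wh\beta$, completing the squares gives
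\[
S_{\wh\beta}(w,\eta)=\sum_{k=0}^M\wh\beta_k\Big(w_k+\frac{(D^T\eta)_k}{\wh\beta_k}\Big)^2+\eta\cdot\wt J\eta .
\]
Therefore $n_-(S_{\wh\beta})=b+n_-(\wt J)$ and $n_0(S_{\wh\beta})=n_0(\wt J)$. By \eqref{const}, $m-b-n_-(\wt J)=Z-M$. As $M-n_-(\wt J)=n_+(\wt J)+n_0(\wt J)$, the lemma follows.
\end{proof}

For a regular front, $\wt J$ is the Jacobian of the length functions. The tri-diagonal form of this Jacobian was found in~\cite{KDDS}. We include a derivation that does not require $U$ to be monotonic.

\begin{lemma}\label{lem.jac}
If $U$ is regular, then $\wt J=J$.
\end{lemma}
\begin{proof}
Here $q=p$, $M=N$ and $\wh\beta_j=\B_j$. Let $\delta$ denote the derivative with respect to $g$ in a direction $\eta\in\R^N$, and put $\eta_0=\eta_{N+1}=0$. From \eqref{match} we get $\Delta_j\,\delta u_j=\eta_{j+1}-\eta_j$.

Let $u(x;g)$ solve $u''+V_i'(u)=0$ with data $(u_{i-1}(g),p_{i-1}(g))$ at $x_{i-1}$. Then $\phi=\delta u$ solves \eqref{lin} on $I_i$. Differentiating $\frac12u_x^2+V_i(u)=g_i$ and the conditions at the two end points gives
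\[
p\phi'-p'\phi=\eta_i,\qquad\phi(x_{i-1})=\delta u_{i-1},\qquad\phi(x_i)+p(x_i)\,\delta L_i=\delta u_i .
\]
Substituting these in \eqref{defR}, we find
\[
\delta L_i=\frac{\eta_{i+1}-\eta_i}{\B_i}-\frac{\eta_i-\eta_{i-1}}{\B_{i-1}}-R_i\eta_i=(\wt J\eta)_i .\qedhere
\]
\end{proof}

Lemmas~\ref{lem.index} and~\ref{lem.jac} together prove our first main result.

\begin{theorem}\label{th.index}
For a regular front with any number of middle intervals,
\[
m=Z+b-n_+(J)-n_0(J)\qquad\mbox{and}\qquad\dim\ker\cL=n_0(J).
\]
At a bifurcation point the same formulae hold with the matrix $\wt J$ of \eqref{defJ} in place of $J$, unless all $\B_j$ vanish. In that case $m=Z$ and $\dim\ker\cL=1$. For $N=1$ this gives
\[
\begin{array}{l|c|c}
&m&\mbox{eigenvalue zero}\\ \hline
\B_0\B_1\neq0,\ L'<0&Z+b&\mbox{no}\\
\B_0\B_1\neq0,\ L'=0&Z+b-1&\mbox{yes}\\
\B_0\B_1\neq0,\ L'>0&Z+b-1&\mbox{no}\\
\mbox{exactly one of }\B_0,\B_1\mbox{ is zero}&Z+b&\mbox{no}\\
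\B_0=\B_1=0&Z&\mbox{yes}
\end{array}
\]
\end{theorem}

Along a branch of regular fronts, $Z$ and $b$ are constant. So for $N=1$ the linear stability changes exactly where $L'$ changes sign on a branch with $Z+b=1$. This recovers Theorem~\ref{th.old}\,i), without reference to the eigenfunction or to the order of the zero. Part ii) is the formula for $m$ taken modulo two.

\section{Marginal Fronts and Non-linear Stability}\label{sec.marginal}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $\|\cdot\|_1$ for the norm of $H^1$. With $u=U+z$ and $v=z_t$, equation \eqref{wave} becomes $v_t+\alpha v+W'(z)=0$, where
\[
W(z)=\int_\R\Big(\tfrac12z_x^2-V(U+z,x)+V(U,x)+V_u(U,x)\,z\Big)dx .
\]
The functional $W$ is $C^3$ on $H^1$, with $W''(0)=-\cL$, and the non-linear term of the equation is a $C^2$ map from $H^1$ to $L^2$. Hence the equation has a $C^2$ local flow on $H^1\times L^2$, small solutions can be continued, and the energy $E=\frac12\|v\|^2+W(z)$ satisfies $\dot E=-\alpha\|v\|^2$.

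If $\cL$ is negative definite, then $E$ is a Lyapunov function and $U$ is stable. If $\cL$ has an eigenvalue $\Lambda>0$, the linearised flow has a mode with growth rate $\lambda>0$, where $\lambda(\lambda+\alpha)=\Lambda$. A fixed point of a $C^2$ map of a Banach space is unstable if the derivative there has spectral radius greater than one~\cite{HPW}. Applied to the time-one map, this shows that $U$ is unstable.

Now let $U$ be marginal, with eigenfunction $\Psi>0$ and $\|\Psi\|=1$. The form $W''(0)$ is coercive on $Y=\{y\in H^1:\langle y,\Psi\rangle=0\}$. By the implicit function theorem there is a $C^2$ curve $\Gamma(s)\in s\Psi+Y$, with $\Gamma(0)=0$ and $\Gamma'(0)=\Psi$, such that
\begin{equation}\label{LS}
W'(\Gamma(s))\,y=0\qquad\mbox{for all }y\in Y .
\end{equation}
The \emph{reduced potential} is $f(s)=W(\Gamma(s))$. Since $f'(s)=W'(\Gamma(s))\Psi$, it is $C^3$, and $f(0)=f'(0)=f''(0)=0$.

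Every small $z$ can be written as $z=\Gamma(s)+y$ with $s=\langle z,\Psi\rangle$ and $y\in Y$. Differentiating \eqref{LS} gives $W''(\Gamma(s))(\Gamma'(s),y)=0$. Taylor's theorem then shows that, for $\|z\|_1$ small,
\begin{equation}\label{taylor}
\begin{array}{l}
c\|y\|_1^2\leq W(z)-f(s)\leq C\|y\|_1^2,\qquad W'(z)\,y\geq c\|y\|_1^2,\\[2mm]
|W'(z)\,\Gamma'(s)-f'(s)|\leq C\|y\|_1^2 .
\end{array}
\end{equation}
Here and below, $c$ and $C$ are positive constants that do not depend on the size of the small neighbourhood under consideration. A \emph{side} of a point $s_0$ means an interval $(s_0,s_0+\delta)$ or $(s_0-\delta,s_0)$ with $\delta>0$.

\begin{lemma}\label{lem.dyn}
Let $U$ be marginal.
\begin{enumerate}
\item If $f$ takes a positive value on every side of $0$, then $U$ is stable for all $\alpha\geq0$.
\item If $\alpha=0$ and $sf'(s)\leq0$ on some side of $0$, then $U$ is unstable.
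\item If $\alpha>0$, then $U$ is unstable if and only if $sf'(s)<0$ on some side of $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a solution for as long as $\|z\|_1\leq\delta$, where $\delta$ is small. Then $|s|\leq\delta$ and $\dot s=\langle v,\Psi\rangle$. Let $P=\langle v,\Gamma'(s)\rangle$ be the momentum along $\Gamma$. It satisfies $\dot P+\alpha P=-W'(z)\Gamma'(s)+\dot s\,\langle v,\Gamma''(s)\rangle$. By \eqref{taylor},
\begin{equation}\label{mom}
|\dot P+\alpha P+f'(s)|\leq C\big(\|v\|^2+\|y\|_1^2\big),\qquad |P-\dot s|\leq C\delta\|v\| .
\end{equation}
Since $y_t=v-\dot s\,\Gamma'(s)$, we also have
\begin{equation}\label{vir}
\frac{d}{dt}\langle v,y\rangle=-W'(z)\,y-\alpha\langle v,y\rangle+\langle v,y_t\rangle\leq-\frac c2\|y\|_1^2+C\|v\|^2 .
\end{equation}

We start with i). Call $s_*\neq0$ a \emph{barrier} if, for all sufficiently small initial data, $s(t)$ does not reach $s_*$ while $\|z\|_1\leq\delta$. Between barriers $s_-<0<s_+$, \eqref{taylor} and the energy inequality give
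\[
\tfrac12\|v\|^2+c\|y\|_1^2\leq E(0)+\max_{[s_-,s_+]}|f| .
\]
So $U$ is stable if there is a barrier on every side of $0$. A point with $f(s_*)>0$ is a barrier, because $f(s(t))\leq E(t)\leq E(0)$. This proves i).

\smallskip
For ii) we may assume that $f'\leq0$ on $[0,\delta]$; the other side is symmetric. Take $z(0)=0$ and $v(0)=\epsilon\Psi$ with $\epsilon>0$, and suppose that $\|z\|_1\leq\delta$ for all $t\geq0$. Put $K=E-f(s)$, where $E=\epsilon^2/2$. By \eqref{taylor},
\[
\tfrac12\|v\|^2+c\|y\|_1^2\leq K .
\]
At $t=0$ we have $\frac12P^2=K$. Let $[0,t_*)$ be the maximal interval on which $P>\sqrt K$. On this interval \eqref{mom} gives $|P-\dot s|\leq C\delta P$. Thus $s$ increases, $\dot K=-f'(s)\dot s\geq0$, and
\[
\frac d{dt}\,\tfrac12P^2\geq-f'(s)P-CKP\geq(1-C\delta)\dot K-CK\dot s .
\]
Because $K$ and $s$ are both non-decreasing, $\int_0^tK\dot s\,dt\leq\delta K(t)$. Integration therefore gives
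\[
\tfrac12P^2\geq(1-2C\delta)K\geq\tfrac34K ,
\]
provided that $\delta$ is small, independently of $\epsilon$. As $K\geq\epsilon^2/2$, the inequality $P>\sqrt K$ cannot fail, and $t_*=\infty$. But then $\dot s\geq\frac12P\geq\epsilon/4$ for all $t$, which contradicts $s\leq\delta$. Since $\epsilon$ is arbitrarily small, $U$ is unstable.

\smallskip
For iii), assume first that $f'<0$ on $(0,\delta]$. Take $z(0)=\Gamma(\epsilon)$ and $v(0)=0$, and suppose that $\|z\|_1+\|v\|\leq\delta$ for all $t\geq0$. From $f(s(t))\leq E(0)=f(\epsilon)$ and continuity we get $s(t)\geq\epsilon$. Hence $-f'(s(t))\geq c_\epsilon$ for some $c_\epsilon>0$. The energy is bounded below, so $\int_0^\infty\|v\|^2dt<\infty$. Then \eqref{vir} gives $\int_0^\infty\|y\|_1^2\,dt<\infty$. Integrating the first inequality in \eqref{mom}, we find
\[
c_\epsilon t\leq C+\alpha\int_0^t|P|\,dt'\leq C(1+\sqrt t\,),
\]
which is false for large $t$. So $U$ is unstable.

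Conversely, assume that there is no side on which $sf'(s)<0$. Then every side contains a point where $f>0$ or a zero of $f'$. It remains to show that a small zero $s_*\neq0$ of $f'$ is a barrier. We use an invariant cone, as in the theory of invariant manifolds. For a small fixed $\mu>0$, the function
\[
G=E-f(s)+\mu\langle v,y\rangle
\]
is comparable to $\|v\|^2+\|y\|_1^2$ and satisfies $\|v\|^2\leq4G$. We combine $\dot E=-\alpha\|v\|^2$ with \eqref{vir} and the bound $|f'(s)\dot s|\leq\frac\alpha4\|v\|^2+\frac1\alpha f'(s)^2$. This gives, for some $\nu>0$ independent of $\delta$,
\[
\dot G\leq-\nu G+Cf'(s)^2 .
\]
Put $r=s-s_*$ and $\theta=(\nu/8)^2$. Then $|\dot r|\leq2\sqrt G$, and $|f'(s)|\leq C\delta|r|$ because $f''(0)=0$. At a time when $G=\theta r^2$ and $r\neq0$,
\[
\frac d{dt}(G-\theta r^2)\leq\big(-\nu\theta+C\delta^2+4\theta^{3/2}\big)r^2=\big(-\tfrac12\nu\theta+C\delta^2\big)r^2<0
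\]
if $\delta$ is small. Sufficiently small data satisfy $G<\theta r^2$, and this inequality persists while $r\neq0$. It implies $|\dot r|\leq2\sqrt\theta\,|r|$, so $r$ never vanishes. Thus $s_*$ is a barrier.
\end{proof}

Next we show that the sign of $f'$ can be read off by moving one interface. The front need not be regular for this.

\begin{lemma}\label{lem.link}
Let $U$ be marginal and let $\Delta_j\neq0$. Replace $x_j$ by $x_j-\tau$ and keep the other interfaces fixed. The stationary solutions near $U$ with $\tau$ near $0$ form a $C^1$ curve. This curve can be parametrised by $s=\langle z,\Psi\rangle$, and also by the jump $\kappa=g_{j+1}-g_j$ of the Hamiltonian. If $\wh\kappa$ is the value of $\kappa$ at $U$, then along the curve near $U$
\[
\sign\big(sf'(s)\big)=\sign\big((\kappa-\wh\kappa)\,\tau\big).
\]
\end{lemma}
\begin{proof}
The function $u=U+z$ is stationary for the modified equation if and only if
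\begin{equation}\label{moved}
W'(z)\,\phi=\int_{x_j-\tau}^{x_j}(V_{j+1}'-V_j')(u)\,\phi\,dx\qquad\mbox{for all }\phi\in H^1 .
\end{equation}
The Dirac mass $\delta_x$ depends continuously on $x$ in $H^{-1}$. So the difference of the two sides is a $C^1$ map of $(z,\tau)$ into $H^{-1}$. Its derivative at $(0,0)$ is
\[
(z,\tau)\mapsto-\cL z-\tau\Delta_j\,\delta_{x_j}.
\]
Since $\Delta_j\Psi(x_j)\neq0$, this is an isomorphism from $Y\times\R$ onto $H^{-1}$. The implicit function theorem gives a $C^1$ curve $(z(s),\tau(s))$ of solutions, with $\langle z(s),\Psi\rangle=s$, $z'(0)=\Psi$ and $\tau'(0)=0$. There are no other small solutions.

By the equation, $z(s)$ is also continuous in $H^2$, so $u$ is $C^1$ in $(x,s)$. Hence $\kappa=(V_{j+1}-V_j)(u(x_j-\tau))$ is $C^1$ in $s$, and
\[
\kappa'(0)=\Delta_j\Psi(x_j)\neq0 .
\]
Write $z(s)=\Gamma(s)+y$. Taking $\phi=y$ in \eqref{moved} and using \eqref{taylor}, we get $\|y\|_1\leq C|\tau|$. Taking $\phi=\Gamma'(s)$ then gives
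\[
f'(s)=\tau(s)\,\big(\kappa'(0)+o(1)\big)\qquad\mbox{as }s\to0 .
\]
Since $\kappa-\wh\kappa=s\,(\kappa'(0)+o(1))$, the two signs agree.
\end{proof}

The zeroes of $\tau$ correspond to the stationary solutions of the original equation near $U$. We call $U$ \emph{isolated} if there are no others in some $H^1$ neighbourhood.

\begin{theorem}\label{th.marginal}
Let $U$ be a marginal front with $\Delta_j\neq0$. Put $\sigma(\kappa)=(\kappa-\wh\kappa)\,\tau(\kappa)$, with $\tau$ as in Lemma~\ref{lem.link}.
\begin{enumerate}
\item If $\alpha>0$, then $U$ is unstable if and only if $\sigma<0$ on some side of $\wh\kappa$.
\item If $\alpha=0$, then $U$ is unstable if $\sigma\leq0$ on some side of $\wh\kappa$. The converse holds unless $\tau$ changes sign infinitely often near $\wh\kappa$. In particular it holds if the $V_i$ are real analytic.
\item If $U$ is isolated, then for every $\alpha\geq0$ it is stable if and only if $\sigma(\kappa)>0$ for all $\kappa\neq\wh\kappa$ near $\wh\kappa$.
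\end{enumerate}
\end{theorem}
\begin{proof}
Part i) and the first statement of ii) follow directly from Lemmas~\ref{lem.dyn} and~\ref{lem.link}. For the converse in ii), suppose that $\tau$ changes sign finitely often and that there is no side on which $\sigma\leq0$. Then $sf'(s)\geq0$ near $0$, and $f'$ does not vanish identically on any side of $0$. So $f(s)>0$ for small $s\neq0$, and Lemma~\ref{lem.dyn}\,i) gives stability. If the $V_i$ are analytic, then so are $W$, $\Gamma$ and $f$, and $f'$ cannot change sign infinitely often. Finally, if $U$ is isolated, then $\sigma$ has a strict sign on each small side of $\wh\kappa$, and iii) follows from i) and ii).
\end{proof}

For $N=1$ and a regular front we take $j=0$. Then $\kappa=g-g_0$ and $\tau=L(g)-L(\wh g)$, because the length function describes all nearby fronts. This gives the criterion announced in the introduction.

\begin{theorem}\label{th.one}
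Let $N=1$, let $\alpha\geq0$, and let $U$ be a regular front with Hamiltonian $\wh g$.
\begin{enumerate}
\item If $Z+b=0$, then $U$ is stable.
\item If $Z+b\geq2$, then $U$ is unstable.
\item If $Z+b=1$ and $U$ is isolated, then $U$ is stable if and only if $L(g)-L(\wh g)$ has the sign of $g-\wh g$ for all $g$ near $\wh g$.
\end{enumerate}
If $Z+b=1$ and $U$ is not isolated, then $U$ is marginal and Theorem~\ref{th.marginal} applies with $\sigma=(g-\wh g)(L(g)-L(\wh g))$.
\end{theorem}
\begin{proof}
We use the table in Theorem~\ref{th.index}. If $Z+b=0$, then $m\geq0$ forces $L'(\wh g)<0$, and $\cL$ is negative definite. If $Z+b\geq2$, then $m\geq1$. Let $Z+b=1$. If $L'(\wh g)>0$, then $\cL$ is negative definite, and if $L'(\wh g)<0$, then $m=1$. In both cases $U$ is isolated. If $L'(\wh g)=0$, then $U$ is marginal and we apply Theorem~\ref{th.marginal}.
\end{proof}

In particular, the front at a strict local extremum of $L$ is always unstable, even when $\cL$ has no positive eigenvalue. The front at an inflection point of a strictly increasing branch with $Z+b=1$, the situation that motivated~\cite{KD}, is stable.

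\section{Multiple Middle Intervals}\label{sec.multiple}
Let $N\geq2$, and let $U$ be a regular front with $\det J=0$. The matrix $J$ is tri-diagonal with non-zero off-diagonal entries. Hence its minor without the first row and column is non-zero, and the equations
\[
L_i(g)=L_i(\wh g),\qquad i=2,\dots,N,
\]
define a curve through $\wh g$ parametrised by $g_1$ \cite[Lemma 5.2]{KD}. Let $\wt L(g_1)$ be the value of $L_1$ on this curve.

\begin{theorem}\label{th.many}
Let $\alpha\geq0$. An isolated regular front is stable if and only if one of the following holds:
\begin{enumerate}
\item $\det J\neq0$ and $n_+(J)=Z+b$;
\item $\det J=0$, $n_+(J)=Z+b-1$, and $\wt L(g_1)-\wt L(\wh g_1)$ has the sign of $g_1-\wh g_1$ for all $g_1$ near $\wh g_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{th.index}, condition i) says that $\cL$ is negative definite. Since $n_0(J)\leq1$, the first two conditions in ii) say that $U$ is marginal. In all other cases $m\geq1$. For a marginal front, the curve of Lemma~\ref{lem.link} with $j=0$ is the curve defined above, with $\kappa=g_1-g_0$ and $\tau=\wt L(g_1)-\wt L(\wh g_1)$. Now apply Theorem~\ref{th.marginal}\,iii).
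\end{proof}

The index formula also extends the sign test of \cite{KD} to all $N$, and it limits how far a stable front can be from monotonic.

\begin{cor}\label{cor.bound}
\mbox{}
\begin{enumerate}
\item A regular front is unstable if $(-1)^{Z+N}\B_0\cdots\B_N\det J<0$.
\item Every front satisfies $Z+b-N\leq m\leq Z+b$. In particular, a stable front has at most $N$ critical points. This bound is attained for every $N$.
\end{enumerate}
\end{cor}
\begin{proof}
If $\det J\neq0$, then $(-1)^{n_+(J)}=(-1)^N\sign\det J$. So the expression in i) has the sign of $(-1)^m$, and $m$ is odd when it is negative. The inequalities in ii) follow from Lemma~\ref{lem.index}, as $\wt J$ has size at most $N$.

To attain the bound, take $x_j=j$ and $V_i(u)=-\frac12\big(u-(-1)^i\big)^2$. The stationary equation is piecewise linear, and its bounded solution has
\[
p(x)=\sum_{j=0}^N(-1)^{j+1}e^{-|x-j|}.
\]
Thus $(-1)^{j+1}p(x_j)\geq1-2e^{-1}>0$, and $p$ has a zero in each middle interval. The front is stable because $\cL=\partial_x^2-1$.
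\end{proof}

\section{Conclusion}
Theorem~\ref{th.index} computes the number of unstable eigenvalues from the critical points of the front, the signs of the interface terms and the Jacobian of the length functions. It needs no eigenfunction and no continuation from a front of known stability, and it extends to bifurcation points. Theorems~\ref{th.one} and~\ref{th.many} turn it into a necessary and sufficient condition for the non-linear stability of every isolated regular front. Theorem~\ref{th.marginal} also covers marginal fronts at bifurcation points, and non-isolated ones if there is damping or the potentials are analytic.

Three cases are not settled by these criteria. Fronts that are constant on one of the intervals are excluded, as they are in~\cite{KD}. If a marginal front has $\Delta_j=0$ at every interface, Lemma~\ref{lem.dyn} still applies, but we have not expressed $f'$ in terms of lengths. Finally, suppose that $\alpha=0$ and the length curve crosses the given length infinitely often near a marginal front. Then we have only the sufficient conditions in Lemma~\ref{lem.dyn}\,i) and ii). In this last case the absence of an energy minimum need not be decisive, since it does not imply instability for non-analytic potentials even in finite dimensions~\cite{Laloy}.

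\end{document}
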